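\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sech}{\operatorname{sech}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\title[Contracting sphere blow-up: a short proof]{A short construction of contracting sphere blow-up for the focusing 3d NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Holmer, Perelman and Roudenko that the 3d cubic focusing NLS has radial $H^1$ solutions, of any prescribed energy, which concentrate as $t\searrow0$ in a layer of width $\sim t^{2/3}$ around a sphere of radius $\sim t^{1/3}$. We prescribe the mass and energy of the approximate solution to all orders, and this makes every solvability condition automatic. The comparison with an exact solution takes place on the half-line. It needs no cutoff in the Lyapunov functional, no modulation, and no estimate above $H^1$.
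\end{abstract}

\maketitle

\section{Introduction}

We study radial solutions $\psi(x,t)\in\mathbb{C}$ of the cubic focusing nonlinear Schr\"odinger equation
\begin{equation}\label{E:NLS}
i\partial_t\psi+\Delta\psi+2|\psi|^2\psi=0,\qquad x\in\R^3 .
\end{equation}
Data in $H^1$ generate a unique maximal solution $\psi\in C(I;H^1)$, whose $H^1$ norm diverges at any finite endpoint of $I$. The flow preserves radial symmetry, as well as the mass and the energy
$$
M(\psi)=\int|\psi|^2\,dx,\qquad E(\psi)=\int\big(|\nabla\psi|^2-|\psi|^4\big)\,dx .
$$
If the data are in $C_c^\infty$, then $\psi\in C(I;H^3)\cap C^1(I;H^1)$. Uniqueness also holds in the larger class $L^\infty_tH^1\cap W^{1,\infty}_tH^{-1}$, so a weak solution in that class is continuous in $H^1$ and conserves $M$ and $E$. For these facts see Cazenave \cite[Chapters 3--5]{Caz}.

Blow-up on a contracting sphere was predicted by Degtyarev-Zakharov-Rudakov \cite{DZR}, and was studied heuristically and numerically by Holmer-Roudenko \cite{HR} and Fibich-Gavish-Wang \cite{FGW}. Such solutions were constructed independently by Holmer-Perelman-Roudenko \cite{HPR} and, for a range of powers and dimensions, by Merle-Rapha\"el-Szeftel \cite{MRS}. The purpose of this note is to give a simpler proof of the main result of \cite{HPR}. Time is oriented so that the singularity is reached as $t\searrow0$.

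\begin{theorem}\label{T:main}
Let $\varphi=\sech$, and let
\begin{equation}\label{E:params}
\begin{aligned}
q(t)&=2^{1/3}3^{1/6}\,t^{1/3}, &\qquad \lambda(t)&=2^{-2/3}3^{-1/3}\,t^{-2/3},\\
v(t)&=2^{1/3}3^{-5/6}\,t^{-2/3}, & \theta(t)&=\theta_0\,t^{-1/3},\quad \theta_0=-2^{-1/3}3^{1/3}.
\end{aligned}
\end{equation}
For every $e\in\R$ there are $t_0>0$ and a radial solution $\psi\in C((0,t_0];H^1(\R^3))$ of \eqref{E:NLS} with $E(\psi)=e$ such that, with $r=|x|$,
\begin{equation}\label{E:form}
\psi(r,t)=e^{i\theta(t)}e^{iv(t)r/2}\lambda(t)\,\varphi\big(\lambda(t)(r-q(t))\big)+h(r,t),
\end{equation}
\begin{equation}\label{E:h}
\|h(t)\|_{L^2(\R^3)}+t^{2/3}\|h(t)\|_{H^1(\R^3)}+t^{-1/3}\||x|h(t)\|_{L^2(\R^3)}\le Ct^{1/3}.
\end{equation}
In particular $\|\nabla\psi(t)\|_{L^2}\sim t^{-2/3}$ and $\||x|\psi(t)\|_{L^2}\sim t^{1/3}$, so $\psi$ blows up at $t=0$.
\end{theorem}

\begin{remarks}
1. This is \cite[Theorem 1.1]{HPR} with one misprint corrected. The arXiv version of that paper gives $\theta_0=2^{-1/3}3^{-2/3}$. That number is the coefficient of $t^{-4/3}$ in the derivative $\theta'=\lambda^2-\frac14v^2-\frac12v'q=2\lambda^2$ prescribed there, and integration multiplies it by $-3$. We check in \S\ref{S:phase} that the theorem is false for every value of $\theta_0$ other than the one in \eqref{E:params}.

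2. The only substantial results we quote are the Cauchy theory above and Weinstein's description of the linearization at the 1d soliton, which is stated in \S\ref{S:linear}.
\end{remarks}

The argument has three parts. In \S\ref{S:approx} we pass to $u=r\psi$ and build an approximate solution $\Psi$ with error $O(t^\infty)$, as a series in the radius of the sphere. Each order is subject to two solvability conditions and leaves two free parameters. We use the parameters to give $\Psi$ the desired mass and energy at that order. The conservation laws then \emph{imply} the solvability conditions at the next order (Prop.~\ref{P:profile}). In \cite{HPR} the parameters are instead solved for from the solvability conditions. This requires the explicit structure of the recursion, a separate treatment of a resonance at the fifth order, and a further argument to adjust the energy. In \cite{MRS} the expansion is in two variables, whose dynamics have to be integrated afterwards.

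In \S\ref{S:compare} we show that the solution which equals $\Psi$ at a small time $\tau$ stays within $O(t^\infty)$ of $\Psi$, uniformly in $\tau$ (Prop.~\ref{P:compare}). On the half-line the momentum can be used without localization, since its flux through $r=0$ has a favorable sign. The Lyapunov functional then obeys a short exact identity, and its quadratic part is a small perturbation of the 1d linearized energy. Of the four directions that obstruct coercivity, two are controlled by the prescribed mass and energy, and the other two by a single integration by parts. This replaces the four-parameter family of profiles in \cite{HPR} and the modulation analysis in \cite{MRS}.

In \S\ref{S:proof} we let $\tau\to0$. Weak limits suffice, so the $H^2$ estimate and the pseudoconformal law used in \cite{HPR} are not needed.

The overall scheme is that of \cite{HPR,MRS}: a high order approximation absorbs a polynomial loss in an estimate for a functional built from mass, energy and momentum. It goes back to Merle \cite{Mer}, Martel \cite{Mar} and Rapha\"el-Szeftel \cite{RS}. From \cite{HPR} we also take the idea of leaving the remainder unmodulated and following its products with the generalized kernel. That paper uses the energy to verify its one resonant solvability condition, and Prop.~\ref{P:profile} turns this device into the whole construction. The sign of the flux at the origin is the one in the Morawetz identity of Lin-Strauss \cite{LS}, and the use of conservation laws to control bad directions is standard since Weinstein \cite{W2}.

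\section{The approximate solution}\label{S:approx}

The map $\psi\mapsto u=r\psi$ identifies radial $H^1(\R^3)$ with $H^1_0(0,\infty)$, and turns \eqref{E:NLS} into
\begin{equation}\label{E:half}
iu_t+u_{rr}+2r^{-2}|u|^2u=0,\qquad r>0,\qquad u(0,t)=0 .
\end{equation}
We write $z\cdot z'=\Re(z\bar z')$ for complex numbers, $\la f,g\ra=\int f\cdot g$ for functions of one variable, and $\|f\|^2=\la f,f\ra$. Spans and orthogonality are over $\R$. We have $M(\psi)=4\pi\|u\|^2$, $\|\nabla\psi\|_{L^2}^2=4\pi\|u_r\|^2$ and $E(\psi)=4\pi E_1(u)$, where
$$
E_1(u)=\int_0^\infty\big(|u_r|^2-r^{-2}|u|^4\big)\,dr .
$$
Put $e_1=e/4\pi$. A bound $O(b^k)$ in the Schwartz space $\cS=\cS(\R)$ is meant in every seminorm, and $O(b^\infty)$ means $O(b^k)$ for every $k$.

\subsection{The linearized operator}\label{S:linear}
Let
$$
c_0=\frac2{\sqrt3},\qquad \mu_0=1+\frac{c_0^2}4=c_0^2,\qquad Q(y)=e^{ic_0y/2}\varphi(y).
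$$
Since $\varphi''-\varphi+2\varphi^3=0$, $\int\varphi^2=2$, $\int\varphi'^2=\frac23$ and $\int\varphi^4=\frac43$, we have
\begin{equation}\label{E:Q}
A_0:=Q''+2|Q|^2Q=\mu_0Q+ic_0Q',\qquad \|Q\|^2=2,\qquad \int\big(|Q'|^2-|Q|^4\big)=0 .
\end{equation}
The last identity is the reason for the choice of $c_0$. The operator
$$
Lf=-f''+ic_0f'+\mu_0f-4|Q|^2f-2Q^2\bar f
$$
is real-linear and symmetric. For real $f_1,f_2$ it sends $e^{ic_0y/2}(f_1+if_2)$ to $e^{ic_0y/2}(L_+f_1+iL_-f_2)$, where $L_+=-\partial_y^2+1-6\varphi^2$ and $L_-=-\partial_y^2+1-2\varphi^2$.

We use the following classical facts \cite[\S2]{W1}. The self-adjoint operators $L_+$ and $L_-$ have essential spectrum $[1,\infty)$ and kernels $\R\varphi'$ and $\R\varphi$ respectively. If $f_1\perp\varphi,\,y\varphi$ and $f_2\perp\varphi',\,\varphi+y\varphi'$, then
\begin{equation}\label{E:Wein}
\la L_+f_1,f_1\ra+\la L_-f_2,f_2\ra\gtrsim\|f_1\|_{H^1}^2+\|f_2\|_{H^1}^2 .
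\end{equation}
Define
$$
B_1=Q,\quad B_2=ie^{ic_0y/2}\varphi',\qquad Z_1=e^{ic_0y/2}(\varphi+y\varphi'),\quad Z_2=ie^{ic_0y/2}y\varphi .
$$
The plane
$$
\cB=\operatorname{span}\{B_1,B_2\}=\operatorname{span}\{Q,iQ'\}=\operatorname{span}\{Q,A_0\}
$$
is spanned by the gradients of the 1d mass and energy at $Q$, and $\ker L=i\cB$. Direct computation gives
\begin{equation}\label{E:Z}
LZ_j=-2B_j,\qquad \big(\la Z_j,B_k\ra\big)_{j,k}=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}

\begin{lemma}\label{L:linear}
\textup{(a)} If $g\in\cS$ is orthogonal to $i\cB$, there is $f\in\cS$ such that $Lf-g\in\cB$ and $\la f,Q\ra$, $\la f,A_0\ra$ take any prescribed values.

\textup{(b)} There is $K>0$ such that, for all $f\in H^1(\R)$,
$$
\|f\|_{H^1}^2\lesssim\la Lf,f\ra+K\sum_{j=1}^2\big(\la f,B_j\ra^2+\la f,iZ_j\ra^2\big).
$$
\end{lemma}

\begin{proof}
(a) The Fredholm alternative gives $f\in H^2$ with $Lf=g$. Write $f=e^{ic_0y/2}(f_1+if_2)$. Each $(1-\partial_y^2)f_j$ is a Schwartz function plus a multiple of $\varphi^2f_j$. Hence $f_j\in H^k$ for all $k$, so $(1-\partial_y^2)f_j\in\cS$, and so $f\in\cS$. By \eqref{E:Z}, adding a combination of $Z_1$ and $Z_2$ adjusts the two scalar products at will and changes $Lf$ by an element of $\cB$.

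(b) Split $f$ into its $L^2$ projection onto $\operatorname{span}\{B_1,B_2,iZ_1,iZ_2\}$ and the orthogonal part. Apply \eqref{E:Wein} to the latter and Young's inequality to the cross term.
\end{proof}

\subsection{The profile}
Fix a real $\chi\in C_c^\infty((-\frac12,\frac12))$ equal to $1$ near $0$. By a \emph{triple} we mean a smooth map $b\mapsto(V,c,\mu)$ from $[0,1]$ to $\cS\times\R\times\R$ which equals $(Q,c_0,\mu_0)$ at $b=0$. Given a triple, let $U(b,y)=\chi(by)V(b,y)$. For small $t>0$ define a radius $b(t)$ and, up to a constant, a phase $\gamma(t)$ by
\begin{equation}\label{E:ode}
\dot b=c(b)\,b^{-2},\quad b(0^+)=0,\qquad \dot\gamma=\mu(b)\,b^{-4}.
\end{equation}
Thus $t=\int_0^b s^2c(s)^{-1}ds\sim b^3$. For a function $f(b,y)$ set
$$
(Tf)(r,t)=b^{-1}e^{i\gamma}f(b,y),\qquad y=\frac{r-b}{b^2},\quad\text{that is,}\quad r=b(1+by).
$$
For each $t$ the map $T$ is an isometry of $L^2(\R)$, and $\partial_rTf=b^{-2}Tf_y$. By the chain rule,
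\begin{gather}
(\partial_t+\dot b\,\partial_r-i\dot\gamma)Tf=cb^{-3}\,T(bf_b-f-2yf_y),\label{E:transport}\\
(i\partial_t+\partial_r^2)Tf=b^{-4}\,T\cD f,\qquad \cD f:=f_{yy}-icf_y-\mu f+icb\,(bf_b-f-2yf_y).\label{E:D}
\end{gather}
Our approximate solution is $\Psi=TU$. It is smooth and supported in $\Omega=\{b/2\le r\le3b/2\}$. It satisfies
\begin{equation}\label{E:defects}
\begin{gathered}
R:=i\Psi_t+\Psi_{rr}+2r^{-2}|\Psi|^2\Psi=b^{-4}\,T\cR,\\
\|\Psi\|^2=2+\cM,\qquad E_1(\Psi)=e_1+b^{-4}\cE,
\end{gathered}
\end{equation}
where the three \emph{defects} of the triple are
\begin{gather*}
\cR=\cD U+2(1+by)^{-2}|U|^2U,\qquad \cM=\|U\|^2-2,\\
\cE=\int\big(|U_y|^2-(1+by)^{-2}|U|^4\big)\,dy-e_1b^4 .
\end{gather*}
Since $|by|\le\frac12$ on the support of $U$, the defects are smooth functions of $b\in[0,1]$, with values in $\cS$, $\R$ and $\R$. Their Taylor coefficients at $b=0$ are found by formal substitution, with $\chi$ replaced by $1$. Those of order at most $k$ depend only on the coefficients of the triple of order at most $k$.

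\begin{proposition}\label{P:profile}
There is a triple whose three defects are $O(b^\infty)$ and for which $c=c_0+O(b^2)$ and $\mu=\mu_0+O(b^2)$.
\end{proposition}

\begin{proof}
We first record the mass and energy balance for an arbitrary triple. Let
$$
A=U_{yy}+2(1+by)^{-2}|U|^2U=A_0+O(b).
$$
Then $\Psi_{rr}+2r^{-2}|\Psi|^2\Psi=b^{-4}TA$ and $\Psi_t=ib^{-4}T(A-\cR)$. As $\la U,iA\ra=0$, we get
$$
\frac d{dt}\|\Psi\|^2=2b^{-4}\la\cR,iU\ra,\qquad
\frac d{dt}E_1(\Psi)=-2\la b^{-4}TA,\Psi_t\ra=-2b^{-8}\la\cR,iA\ra .
$$
In view of \eqref{E:ode} and \eqref{E:defects}, this says that for small $b$
\begin{equation}\label{E:balance}
2\la\cR,iU\ra=cb^2\cM_b,\qquad 2\la\cR,iA\ra=cb\,(4\cE-b\,\cE_b).
\end{equation}

By \eqref{E:Q}, the defects of the constant triple $(Q,c_0,\mu_0)$ are $O(b)$. Suppose that the defects of some triple are $O(b^k)$, with $k\ge1$, and let $g\in\cS$ be the coefficient of $b^k$ in $\cR$. Both right sides in \eqref{E:balance} are $O(b^{k+1})$. Therefore $\la g,iQ\ra=\la g,iA_0\ra=0$, that is, $g\perp i\cB$. Adding $b^k(f,\alpha,\beta)$ to the triple changes the coefficients of $b^k$ in $\cR$, $\cM$, $\cE$ by
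$$
-Lf-i\alpha Q'-\beta Q,\qquad 2\la f,Q\ra,\qquad -2\la f,A_0\ra,
$$
and does not affect the lower ones. By Lemma \ref{L:linear}(a) we can choose $(f,\alpha,\beta)$ so that all three defects become $O(b^{k+1})$.

This induction yields a formal series $\sum_{k\ge0}b^k(V_k,c_k,\mu_k)$. By Borel's lemma it is the Taylor series of a triple: multiply the $k$th term, $k\geq1$, by $\chi(\ell_kb)$, with $\ell_k\to\infty$ fast enough. The defects of this triple are $O(b^\infty)$.

It remains to see that $c_1=\mu_1=0$. Since $\int y\varphi^4=0$, the vanishing of the first order terms of $\cM$ and $\cE$ means that $V_1\perp\cB$. By \eqref{E:Z}, $\la LV_1,Z_j\ra=0$. The first order term of $\cR$ gives
$$
\mu_1Q+ic_1Q'=-LV_1+g_1,\qquad g_1=-4y|Q|^2Q-ic_0(Q+2yQ').
$$
We have $g_1(-y)=-\overline{g_1(y)}$ and $Z_j(-y)=\overline{Z_j(y)}$, so $\la g_1,Z_j\ra=0$. Thus $\mu_1Q+ic_1Q'\in\cB$ is orthogonal to $Z_1$ and $Z_2$, and it vanishes by \eqref{E:Z}.
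\end{proof}

From now on this triple is fixed. By \eqref{E:defects},
\begin{equation}\label{E:small}
\|R\|_{H^1}+\big|\|\Psi\|^2-2\big|+|E_1(\Psi)-e_1|=O(t^\infty).
\end{equation}
Moreover $dt/db=b^2/c_0+O(b^4)$ and $d\gamma/db=\mu/(cb^2)=c_0b^{-2}+O(1)$. The function $q$ in \eqref{E:params} satisfies $q^3=3c_0t$. Hence, for a suitable choice of the constant in $\gamma$,
\begin{equation}\label{E:asymp}
b=q+O(q^3),\qquad \gamma=-c_0/b+O(b)=-c_0/q+O(q).
\end{equation}

\section{Comparison with exact solutions}\label{S:compare}

Let $0<\tau<t_0$, where $t_0$ is small. Let $u$ be the solution of \eqref{E:half} with $u(\tau)=\Psi(\tau)$, and let $w=u-\Psi$. Then $w(\tau)=0$ and
\begin{equation}\label{E:w}
w_t=i(w_{rr}+n+R),\qquad n:=2r^{-2}\big(|u|^2u-|\Psi|^2\Psi\big).
\end{equation}
Since $\Psi(\tau)/r\in C_c^\infty(\R^3)$, we have $w\in C_tH^2\cap C^1_tH^1_0$ on the half-line, which justifies the computations below. All integrals in $r$ are over $(0,\infty)$. Extending $w$ by zero, write $w=T\eps$ with $\eps(t)\in H^1(\R)$, and put
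$$
\delta=\|\eps\|_{H^1}=\big(\|w\|^2+b^4\|w_r\|^2\big)^{1/2}.
$$
In the next three lemmas we work on an interval $[\tau,t_1]\subset(0,t_0]$ on which $u$ exists and
\begin{equation}\label{E:boot}
\delta\le b^2 .
\end{equation}
Implicit constants, including those in $O(t^\infty)$, depend only on the fixed triple, and not on $\tau$, $t_1$ or $t_0$.

Since $\|\eps\|_{L^\infty}\le\delta$, we have $|w|\le b^{-1}\delta$. Hence
\begin{equation}\label{E:sup}
|\Psi|+|w|\lesssim b^{-1},\qquad\text{and}\qquad |n|\lesssim b^{-4}|w|\ \text{ on }\Omega .
\end{equation}
Hardy's inequality $\|w/r\|\le2\|w_r\|$ and the bound $|w|^2\le r\|w_r\|^2$ give
\begin{equation}\label{E:Hardy}
\int r^{-2}|w|^4\le4b^{-6}\delta^4\le 4b^{-2}\delta^2,\qquad \int r^{-3}|w|^4\le4b^{-8}\delta^4\le4b^{-4}\delta^2 .
\end{equation}
Define
\begin{align*}
F(\Psi,w)&=|\Psi+w|^4-|\Psi|^4-4|\Psi|^2\,\Psi\cdot w\\
&=\big(4|\Psi|^2w+2\Psi^2\bar w\big)\cdot w+4|w|^2\,\Psi\cdot w+|w|^4,
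\end{align*}
and the Lyapunov functional
$$
G=\|w_r\|^2+\dot\gamma\|w\|^2+\dot b\,\la iw_r,w\ra-\int r^{-2}F .
$$

\begin{lemma}\label{L:expand}
We have $b^4\int r^{-2}F=O(\delta^2)$ and $b^4G=\la L\eps,\eps\ra+O(b\delta^2)$.
\end{lemma}

\begin{proof}
Change variables to $y$ and use $(1+by)^{-1}U=Q+O(b)$ in $\cS$. The cubic term of $F$ contributes $O(\delta^3)$ to $b^4\int r^{-2}F$, and the quartic term contributes $O(b^2\delta^2)$ by \eqref{E:Hardy}. Thus
$$
b^4\int r^{-2}F=\la4|Q|^2\eps+2Q^2\bar\eps,\eps\ra+O(b\delta^2).
$$
The other terms of $b^4G$ add up to $\|\eps_y\|^2+\mu\|\eps\|^2+c\la i\eps_y,\eps\ra$, and $(c,\mu)=(c_0,\mu_0)+O(b^2)$.
\end{proof}

\begin{lemma}\label{L:G}
We have $\frac d{dt}(b^4G)\le Cb^{-3}\delta^2+O(t^\infty)$.
\end{lemma}

\begin{proof}
Let $F_\Psi$ and $F_w$ denote the gradients of $F$ in its two arguments, with $\mathbb{C}=\R^2$. Then $r^{-2}F_w=2n$. With $Y=-(w_{rr}+n)+\dot\gamma w+i\dot b\,w_r$, we have
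$$
\dot G=\ddot\gamma\|w\|^2+\ddot b\,\la iw_r,w\ra-\int r^{-2}F_\Psi\cdot\Psi_t+2\la Y,w_t\ra .
$$
By \eqref{E:w}, and since $\la w,iw_{rr}\ra=0$,
$$
2\la Y,w_t\ra=2\dot\gamma\la w,in\ra+2\dot b\,\la w_r,w_{rr}+n\ra+2\la Y,iR\ra .
$$
The function $F$ is invariant under a common rotation of its arguments, so $F_w\cdot iw+F_\Psi\cdot i\Psi=0$. Also $\partial_r[F(\Psi,w)]=F_w\cdot w_r+F_\Psi\cdot\Psi_r$, and $r^{-2}F$ vanishes at $0$ and $\infty$. Therefore
$$
2\la w,in\ra=\int r^{-2}F_\Psi\cdot i\Psi,\qquad
2\la w_r,n\ra=2\int r^{-3}F-\int r^{-2}F_\Psi\cdot\Psi_r .
$$
Together with $2\la w_r,w_{rr}\ra=-|w_r(0,t)|^2$, this gives the identity
\begin{equation}\label{E:identity}
\begin{aligned}
\dot G={}&-\dot b\,|w_r(0,t)|^2+\ddot\gamma\|w\|^2+\ddot b\,\la iw_r,w\ra+2\dot b\int r^{-3}F\\
&-\int r^{-2}F_\Psi\cdot\big(\Psi_t+\dot b\,\Psi_r-i\dot\gamma\Psi\big)+2\la Y,iR\ra .
\end{aligned}
\end{equation}

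The first term is nonpositive because $\dot b>0$. Each of the next four is $O(b^{-7}\delta^2)$. For the second and third, use $\ddot\gamma=O(b^{-7})$, $\ddot b=O(b^{-5})$ and $\|w_r\|\le b^{-2}\delta$. For the fourth, use $\dot b=O(b^{-2})$, $|F|\lesssim|\Psi|^2|w|^2+|w|^4$, \eqref{E:sup} and \eqref{E:Hardy}. In the fifth, the bracket is supported in $\Omega$ and is pointwise $O(b^{-4})$ by \eqref{E:transport}, while $r^{-2}|F_\Psi|\lesssim b^{-3}|w|^2$ on $\Omega$. The last term is $O(t^\infty)$ by \eqref{E:small} and \eqref{E:sup}, after one integration by parts, since $R$ is supported in $\Omega$.

Finally, $\frac d{dt}b^4=4cb$ and $G=O(b^{-4}\delta^2)$ by Lemma \ref{L:expand}.
\end{proof}

We turn to the four scalar products in Lemma \ref{L:linear}(b). For $j=1,2$ let
$$
\zeta_j=T\big(\chi(by)Z_j\big),\qquad \kappa_j=\la w,i\zeta_j\ra=\la\eps,iZ_j\ra+O(b\delta).
$$

\begin{lemma}\label{L:kappa}
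For $j=1,2$, both $\la\eps,B_j\ra$ and $b^4\dot\kappa_j$ are $O(b\delta)+O(t^\infty)$.
\end{lemma}

\begin{proof}
The mass and energy of $u(t)$ are those of $\Psi(\tau)$. By \eqref{E:small} and $\tau\le t$, they differ from those of $\Psi(t)$ by $O(t^\infty)$. On the other hand,
\begin{align*}
\|u\|^2-\|\Psi\|^2&=2\la\eps,U\ra+\|\eps\|^2,\\
b^4\big(E_1(u)-E_1(\Psi)\big)&=-2\la\eps,A\ra+\|\eps_y\|^2-b^4\int r^{-2}F .
\end{align*}
Since $U=Q+O(b)$, $A=A_0+O(b)$ and $\delta^2\le b\delta$, the products $\la\eps,Q\ra$ and $\la\eps,A_0\ra$ are $O(b\delta)+O(t^\infty)$. As $Q$ and $A_0$ span $\cB$, the first claim follows.

Next, $\zeta_j$ is supported in $\Omega$, so \eqref{E:w} and integration by parts give
$$
\dot\kappa_j=\la w,(i\partial_t+\partial_r^2)\zeta_j\ra+\la n,\zeta_j\ra+\la R,\zeta_j\ra .
$$
Applying \eqref{E:D} to the first term and expanding $n$ in the second, we find
\begin{align*}
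b^4\dot\kappa_j&=\la\eps,Z_j''-ic_0Z_j'-\mu_0Z_j\ra+\la4|Q|^2\eps+2Q^2\bar\eps,Z_j\ra+O(b\delta+\delta^2)+O(t^\infty)\\
&=-\la\eps,LZ_j\ra+O(b\delta)+O(t^\infty).
\end{align*}
Since $LZ_j=-2B_j$, the second claim follows from the first.
\end{proof}

\begin{proposition}\label{P:compare}
There is $t_0>0$ such that, for every $\tau\in(0,t_0)$, the solution $u$ exists on $[\tau,t_0]$ and satisfies there
\begin{equation}\label{E:compare}
\|w(t)\|_{H^1}+\|rw(t)\|\le C_Nt^N\qquad\text{for all }N,
\end{equation}
with $C_N$ independent of $\tau$.
\end{proposition}

\begin{proof}
Assume \eqref{E:boot} on $[\tau,t_1]$, and let $\Lambda=b^4G+K(\kappa_1^2+\kappa_2^2)$, with $K$ as in Lemma \ref{L:linear}(b). That lemma, with Lemmas \ref{L:expand} and \ref{L:kappa}, gives $\delta^2\le C\Lambda+Cb\delta^2+O(t^\infty)$. For $t_0$ small we deduce
\begin{equation}\label{E:coercive}
\delta^2\le C\Lambda+O(t^\infty).
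\end{equation}
By Lemmas \ref{L:G} and \ref{L:kappa}, and since $|\kappa_j|\lesssim\delta$ and $b^3\sim t$,
$$
\dot\Lambda\le Ct^{-1}\delta^2+O(t^\infty)\le C_*t^{-1}\Lambda+O(t^\infty)
$$
for a fixed constant $C_*$. Thus $\frac d{dt}(t^{-C_*}\Lambda)\le O(t^\infty)$. As $\Lambda(\tau)=0$, integration gives $\Lambda\le O(t^\infty)$, and then $\delta=O(t^\infty)$ by \eqref{E:coercive}. In particular $\delta\le\frac12b^2$ on $[\tau,t_1]$ if $t_0$ is small enough, independently of $\tau$. By continuity and the blow-up alternative, $u$ exists and satisfies \eqref{E:boot} on all of $[\tau,t_0]$. This proves the $H^1$ bound.

For the weighted bound, let $\omega=\min(r,\ell)$ with $\ell>0$. By \eqref{E:w},
$$
\frac d{dt}\|\omega w\|^2=-4\la\omega\omega'w,iw_r\ra+2\la\omega^2w,i(n+R)\ra .
$$
Outside $\Omega$ we have $R=0$ and $w\cdot in=0$, and on $\Omega$ we have $\omega\lesssim1$. By \eqref{E:sup}, the right side is at most
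$$
C\|\omega w\|\big(\|w_r\|+b^{-4}\|w\|+\|R\|\big)=\|\omega w\|\,O(t^\infty),
$$
uniformly in $\ell$. Integrate from $\tau$ and let $\ell\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\subsection{Passage to the limit}
Take $\tau_m\to0$, let $u_m$ be the corresponding solutions from Prop.~\ref{P:compare}, and let $\psi_m=u_m/r$. On any compact interval $I\subset(0,t_0]$, for large $m$, the functions $\psi_m$, $|x|\psi_m$ and $\partial_t\psi_m$ are uniformly bounded in $H^1(\R^3)$, $L^2(\R^3)$ and $H^{-1}(\R^3)$ respectively. By the Rellich and Arzel\`a-Ascoli theorems, a diagonal subsequence converges in $C(I;L^2)$ for every $I$. By interpolation it also converges in $C(I;L^4)$.

The limit $\psi$ is therefore a radial weak solution of \eqref{E:NLS} in $L^\infty(I;H^1)\cap W^{1,\infty}(I;H^{-1})$ for every $I$. By the uniqueness recalled in the introduction, $\psi\in C((0,t_0];H^1)$ and its energy is constant. By weak lower semicontinuity, $w=r\psi-\Psi$ satisfies \eqref{E:compare} on $(0,t_0]$. Since $\|\Psi\|_{H^1}\lesssim t^{-2/3}$ and
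$$
|E(f)-E(g)|\lesssim\big(1+\|f\|_{H^1}+\|g\|_{H^1}\big)^3\|f-g\|_{H^1},
$$
we obtain $E(\psi)=4\pi E_1(\Psi(t))+O(t^\infty)=e+O(t^\infty)$. Hence $E(\psi)=e$.

Let $S$ denote the explicit term in \eqref{E:form}, and let $\rho=(r-q)/q^2$. The parameters \eqref{E:params} satisfy $\lambda=q^{-2}$, $v=c_0q^{-2}$ and $\theta=-\frac32c_0/q$. It follows that
$$
rS=q^{-1}e^{-ic_0/q}(1+q\rho)\,Q(\rho).
$$
Thus $\Psi-rS=q^{-1}e^{-ic_0/q}f(\rho,t)$, where
$$
f(\rho,t)=\frac qb\,e^{i(\gamma+c_0/q)}\,U\Big(b,\ \frac{q^2}{b^2}\rho+\frac{q-b}{b^2}\Big)-(1+q\rho)\,Q(\rho).
$$
By \eqref{E:asymp} and $U=Q+O(b)$, we have $f=O(q)$ in $\cS$. Since $r=q(1+q\rho)$, this yields
$$
\|\Psi-rS\|+q^2\|\partial_r(\Psi-rS)\|+q^{-1}\|r(\Psi-rS)\|\lesssim q .
$$
Now $rh=w+(\Psi-rS)$ and $q\sim t^{1/3}$, so \eqref{E:h} follows. The formula for $rS$ shows that $\|\nabla S\|_{L^2}\sim q^{-2}$ and $\||x|S\|_{L^2}\sim q$, which gives the last assertion of the theorem. \qed

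\subsection{The phase constant}\label{S:phase}
We justify Remark 1. Suppose that a radial $H^1$ solution $\tilde\psi$ satisfies \eqref{E:form} and \eqref{E:h} with some $\tilde\theta_0$ in place of $\theta_0$. Let $\tilde u=r\tilde\psi$ and $\sigma=(\tilde\theta_0-\theta_0)t^{-1/3}$. Then $\|\tilde u-e^{i\sigma}\Psi\|\lesssim t^{1/3}$ and $|\tilde u|^2\le\|\tilde u\|\|\tilde u_r\|\lesssim t^{-2/3}$. Consequently $z=\int\tilde u\,\overline\Psi\,dr$ satisfies
$$
z=2e^{i\sigma}+O(t^{1/3}),\qquad
\dot z=2i\int r^{-2}\big(|\tilde u|^2-|\Psi|^2\big)\tilde u\,\overline\Psi+i\int\tilde u\,\overline R=O(t^{-1}).
$$
If $\tilde\theta_0\ne\theta_0$, then $\sigma$ changes by $\pi$ over an interval $[t,t+O(t^{4/3})]$, while $z$ changes by only $O(t^{1/3})$ there. This is impossible for small $t$.

\end{document}
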